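# Provably Exact Statistics for Chaotic Polynomial Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse method builds a polynomial dynamical system from a probability density and a two-form. Whether individual trajectories sample that density has been left to numerical tests. We prove that the two-form can be chosen so that almost every trajectory does, and so that the flow has positive entropy. The theorem holds in every dimension $N\ge3$ and needs no auxiliary variables. It covers Gaussian and lattice $\phi^4$ measures on $\mathbb R^N$, a large class of densities on convex domains with corners, and polynomial densities on all bounded connected regions of $\mathbb R^3$ with nonsingular algebraic boundary.

## 1 Introduction

What can be predicted about a chaotic trajectory over long times is its statistics, and these are rarely known in closed form. Guralnik [1] proposed to choose the statistics first. From a density $\rho=Pe^{-Q}$, with $P$ and $Q$ polynomial, and a polynomial two-form, his inverse method produces a polynomial flow preserving $\rho$. The density describes single trajectories only if it is also ergodic. In [1] and its sequel [2], ergodicity and chaos are checked by simulation, and in some examples the trajectories avoid large parts of the support. The exact statistics are therefore conjectural.

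Deterministic sampling meets the same difficulty. The Nosé–Hoover oscillator is provably non-ergodic at large thermostat mass [3], and ergodicity is left open for the samplers of [4]. Existence theorems are available for larger classes of vector fields. Every compact connected manifold of dimension at least three carries a $C^\infty$ ergodic flow [5], and even a hyperbolic Bernoulli flow [6]. Recently Jiang and Zhang [7] obtained a $C^\infty$ exponentially mixing flow on $\mathbb T^3$ by surgery on an Anosov suspension. These results do not give polynomial flows, because approximation can destroy ergodicity. We know of no published theorem giving ergodic polynomial flows for prescribed densities in arbitrary dimension.

Here we prove such a theorem, within the ansatz of [1]. We carry a robustly ergodic flow from a compact manifold to the support of $\rho$ by a singular change of variables, and then approximate it without disturbing the singularities. Singular changes of variables go back to Katok [8], and approximation with prescribed behavior at the singularities to Gerber [9]. Our surgery uses the same exchange of angles as [7], where torus extensions are also proposed for higher dimensions. We perform it across the flow rather than along periodic orbits. The main new steps are coordinates in which the potential is exactly $e^{-Q}$ times a polynomial near every singularity, and control of the approximation at infinity.

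Section 2 reviews the inverse method and states the theorem. Section 3 constructs the model flow, and section 4 moves it to the given domain. Section 5 makes it polynomial on smooth bounded domains, and section 6 treats unbounded domains and corners. Section 7 completes the proof and applies it to chaotic quantization. Section 8 lists what remains open.

## 2 Review of the inverse method and statement of the result

Let $D\subset\mathbb R^N$ be open and connected, and let $P,Q,W$ be real polynomials. Assume that $P$ divides $W$, that both are positive on $D$, and that $W=0$ on $\partial D$. Usually $W=P$, and extra factors allow extra walls. Up to normalization, the density is $\rho=Pe^{-Q}$ on $D$ and zero elsewhere.

For an $(N-2)$-form $\mathcal A$, the field $v$ defined by $\rho\,{*v}=d\mathcal A$ satisfies $\nabla\cdot(\rho v)=0$. Following [1], take $\mathcal A=P^2e^{-Q}\xi$ with $\xi$ polynomial. Then

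$$*v=P\,d\xi+2\,dP\wedge\xi-P\,dQ\wedge\xi \tag{1}$$

is polynomial. The two-form of the method is $*\xi$.

**Theorem.** *Let $N\ge3$, and assume one of the following.*

*(a) $0\in D$, and there are $c_0,C_0>0$ such that on $D$*
$$x\cdot\nabla Q\ge c_0|x|-C_0,\qquad x\cdot\nabla\log W\le C_0 .$$
*Moreover $x\cdot\nabla\log W\to-\infty$ at every point of $\partial D$.*

*(b) $D$ is bounded, $\nabla W\ne0$ on $\partial D$, and $\overline D$ is diffeomorphic to*
$$(\mathbb R^N\cup\{\infty\})\setminus\{x_N^2<e(x_1,\dots,x_{N-1})\},$$
*where $e$ is smooth, $0$ is a regular value of $e$, and $\{e\ge0\}$ is compact.*

*(c) $D$ is bounded, $\nabla W\neq0$ on $\partial D$, and $N=3$.*

*Then there is a polynomial $\xi$ for which the flow of (1) has the following properties. Almost every trajectory starting in $D$ exists and stays in $D$ for all time. The flow is ergodic for $\rho\,d^Nx$ and has positive entropy. It has one positive, one zero and $N-2$ negative Lyapunov exponents.*

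With $D=\mathbb R^N$ and $P=W=1$, case (a) includes every nonconstant $Q$ with positive definite leading form, and every convex $Q$ tending to infinity. The conditions on $W$ hold for any product of concave polynomials $W_j$ positive on $D$, since concavity gives
$$x\cdot\nabla\log W_j\le 1-W_j(0)/W_j(x).$$
Case (b) includes balls with any number of spherical holes, and the products $S^j\times B^{N-j}$ for $1\le j<N$. Case (c) allows any genus and any knotting.

All four densities simulated in [1] are covered. The spherical shell falls under (c), and the other three fall under (a) after a shift of origin. The restriction $N\ge3$ is necessary, since for $N=2$ the function $\mathcal A$ is conserved [1].

## 3 A robustly ergodic flow

Put $n=N-1$ and $m=N-3$. We need a map of $\mathbb T^n$ that stays ergodic under perturbations which fail to be $C^2$ at one point. The rotations below follow an idea of [10], and the ergodicity argument follows [11].

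Write points of $\mathbb T^n$ as $z=(w,c)\in\mathbb T^2\times\mathbb T^m$. Let $L=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, with unit eigenvectors $e_u,e_s$ and expanding eigenvalue $\lambda_u$. Put $\Lambda=L\times\mathrm{id}$ and $E=e_u^\perp\subset\mathbb R^n$. The *slope* of a vector is the length of its $E$-component divided by that of its $e_u$-component. A *$u$-curve* is a $C^1$ curve of slope at most 1.

If $m\ge1$, choose a closed disc $\mathcal D\subset\mathbb T^2$ and finitely many disjoint closed round balls in the interior of $\mathcal D\times\mathbb T^m$, of total volume greater than $1-1/(2m)$. Let $R_j$ rotate each ball about its center by a right angle in the plane $(e_s,\partial_{c_j})$. Let the angle decrease to zero in a thin surrounding shell, so that $R_j$ is a volume preserving diffeomorphism. Set
$$G=\Lambda^kR_m\Lambda^k\cdots R_1\Lambda^k,\qquad \varphi=\log\big(2\|DG|_E\|\big).$$
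For $m=0$, take $G=\Lambda^k$.

As $k\to\infty$, $D\Lambda^k|_E$ tends to the projection onto the $c$-directions. A right-angle rotation $R_j$ between two such projections kills $\partial_{c_j}$ and fixes the other $\partial_{c_i}$. The points that undergo all $m$ rigid rotations have volume greater than $1/2$, and on them $\|DG|_E\|\to0$ uniformly. Elsewhere this norm stays bounded. We can therefore fix $k$ and $a>0$ with $\int\varphi<-4a$. Fix $\delta<1/10$ so that $\varphi$ varies by less than $a$ over distances up to $2\delta$.

Let $T(w,c)=(w,c+t_0(w))$, where $t_0:\mathbb T^2\to\mathbb R^m$ is smooth, is supported in $\mathcal D$, and has $\delta/100$-dense image modulo $\mathbb Z^m$. Define
$$f_0=\Lambda^lT\Lambda^lG .$$
For large $l$ this map has two properties.

1. It preserves $E$, with $\|Df_0|_E\|\le e^\varphi$. It multiplies $e_u$-components by a constant exceeding $2+2\max e^\varphi$, and takes slopes $\le1$ to slopes $\le1/2$.
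2. The image of every $u$-curve of length 1 is $\delta/20$-dense.

For property 1, every factor preserves $E$ and multiplies $e_u$-components by a constant. The factor $\Lambda^l$ divides slopes by at least $\lambda_u^l$, and $\|D(\Lambda^lT\Lambda^l)|_E\|\le1+o(1)$.

For property 2, the image under $\Lambda^lG$ has slope $O(\lambda_u^{-l})$. On a piece of length $\lambda_u^{l/2}$, therefore, $c$ is almost constant while $w$ is $o(1)$-dense in $\mathbb T^2$. After $T$ is applied, the values of $c$ are $\delta/50$-dense. The last factor keeps these values and makes the slope $O(\lambda_u^{-l})$ again. Each value thus persists, up to $o(1)$, along a piece on which $w$ is $o(1)$-dense. Fix such an $l$.

**Lemma 1.** *Let $f$ be a $C^1$ diffeomorphism sufficiently $C^1$-close to $f_0$. Suppose that $f$ preserves a probability $\mu$ with a $C^1$ density uniformly close to 1. Suppose also that $f$ is $C^2$ off a point $z_*$, with $\|D^2f(z)\|\le C/|z-z_*|$ for some $C$. Then $\mu$ is ergodic, with positive entropy, one positive exponent and $n-1$ negative exponents.*

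*Proof.* The maps $f^{\pm1}$ have bounded derivatives, and their second derivatives grow like a power of the inverse distance to one point. The theory of Katok and Strelcyn [12] therefore applies. We use the following results from it.

- Almost every point has local stable and unstable manifolds, tangent to the spaces of negative and positive exponents. Up to a null set, $\mathbb T^n$ is a countable union of compact *blocks* on which these manifolds have fixed size and vary continuously.
- A null set meets almost every unstable manifold in a null set. A transversal crossing the stable manifolds of a positive-measure subset of a block meets them in a set of positive measure.
- The entropy is the integral of the sum of the positive exponents.

By property 1, $f$ has a dominated splitting $E^{cs}\oplus E^u$. The line $E^u$ has slope less than 1 and is uniformly expanded, and $E^{cs}$ is close to $E$. The graph transform, applied to a lift of $f$, gives through each $z\in\mathbb R^n$ a $C^1$ graph $V(z)$ over $E$. It is tangent to $E^{cs}$, has Lipschitz constant at most $1/10$, and satisfies $fV(z)=V(fz)$. In $E$-coordinates the derivative of $f$ along these graphs has norm at most $e^{\varphi+a}$. A point off $V(z)$ is joined to it by an $e_u$-segment, so its orbit separates from that of $z$. Hence the local stable manifold of $z$ lies in $V(z)$.

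Since $\int\varphi\,d\mu<-3a$, the maximal ergodic theorem shows that
$$\Gamma=\Big\{z:\ \sum_{i<j}\varphi(f^iz)\le-3aj\ \text{ for all }j\ge1\Big\}$$
has positive measure. For $z\in\Gamma$, induction shows that $f^j$ maps the $\delta$-disc of $V(z)$ into the $\delta e^{-aj}$-disc of $V(f^jz)$. Almost all such points have $n-1$ negative exponents, so their local stable manifolds are open in $V(z)$. By property 2, a sufficiently high iterate of any $u$-curve passes within $\delta/10$ of $z$ and continues far in both directions. It therefore crosses this $\delta$-disc transversally.

Suppose $\mu$ is not ergodic. Then some continuous function has a forward upper time average that is not almost everywhere constant. A sublevel set of that average and its complement are invariant sets of positive measure, each a union of stable sets. Name them $B,B'$, with $\mu(B\cap\Gamma)>0$.

Forward and backward averages agree almost everywhere, and backward averages are constant on unstable manifolds. Thus some unstable manifold lies in $B'$ up to a null set. Its tangent space contains $E^u$, so Fubini's theorem gives a $u$-curve $\gamma$ almost all of whose points lie in $B'$.

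Take a compact set $R\subset B\cap\Gamma$ of positive measure within one block, and a point $z\in R$ that returns infinitely often to the support of $\mu|_R$. An iterate of $\gamma$ crosses the $\delta$-disc at $z$. At a late return time $j$, a further iterate crosses the local stable manifold of $f^jz$, and hence those of all nearby points of $R$. It therefore meets $B$ in positive length, which is a contradiction. The statements about exponents and entropy follow. ∎

We now suspend $f_0$. Let $M_3$ be the mapping torus of $L^{(m+1)k+2l}$, made of slabs $\mathbb T^2\times[0,1]$ glued by $L$, and put $M=M_3\times\mathbb T^m$. Each of $R_j$ and $T$ is generated by a divergence-free field supported in $\mathcal D\times\mathbb T^m$. Insert these fields in the appropriate slabs, with cutoffs in the suspension time $t$. This gives a smooth field $X_0$ with $dt(X_0)=1$ and return map $f_0$.

Its *flux* is the closed $n$-form $\omega_0=\iota_{X_0}(dt\wedge d^nz)$. Over the complement of finitely many disjoint balls in $M_3$ it equals $\omega_3\wedge d^mc$, where $\omega_3$ is the flux of the suspension flow on $M_3$. A *flow box* is a chart $y$ in which $\omega_0=dy_2\wedge\dots\wedge dy_N$.

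**Lemma 2.** *Fix a small flow box centered at a point $p$ off the section $t=0$. Let $\omega$ be a continuous $n$-form on $M$, closed and $C^2$ off $p$. Suppose that for $j=0,1,2$*

$$|\partial^j(\omega-\omega_0)|\le
\begin{cases}\varepsilon\,|y|^{-j}(\log|y|)^{-2}&\text{in the flow box},\\ \varepsilon&\text{elsewhere}.\end{cases}\tag{2}$$

*Define $X$ by $\iota_X\omega=0$ and $dt(X)=1$. For small $\varepsilon$, its return map $f$ satisfies Lemma 1, with $\mu$ the normalized restriction of $\omega$ to the section.*

*Proof.* The difference $X-X_0$ obeys (2) up to a constant. Its $z$-derivative is continuous for $t\ne t(p)$ and is bounded by $C\varepsilon$ times an integrable function of $t$, because $\int_0 dr/(r\log^2r)<\infty$. Solutions are therefore unique. By the variational equation and Gronwall's inequality, the solution maps converge in $C^1$ as $t\to t(p)$ from either side. So $f$ is a $C^1$ diffeomorphism within $O(\varepsilon)$ of $f_0$.

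Let $z_*$ be the point whose orbit hits $p$. The orbit of $z$ passes $p$ at a distance comparable to $r=|z-z_*|$. The second variational equation gives
$$\|D^2f(z)\|\le C\int(|t|+r)^{-2}dt\le C'/r .$$
Finally, $\mathcal L_X\omega=0$ off $p$, so $f$ preserves $\mu$. ∎

## 4 Moving the flow to the domain

Define
$$\sigma(u_1,\dots,u_j)=\frac1j\sum_i(-1)^{i-1}u_i\,du_1\wedge\dots\wedge\widehat{du_i}\wedge\dots\wedge du_j .$$
Then $d\sigma=du_1\wedge\dots\wedge du_j$. For every *function* $s$,

$$\sigma(su_1,\dots,su_j)=s^j\sigma(u_1,\dots,u_j).\tag{3}$$

This identity will let us absorb $e^{-Q}$ into a change of coordinates.

A *tube* is an open subset of $M$ with coordinates $(\theta,u)\in(\mathbb R/2\pi\mathbb Z)^k\times B^q$, where $k\ge1$ and $q=N-k\ge2$, in which
$$\omega_0=d\alpha,\qquad \alpha=\sigma(u_2,\dots,u_q)\wedge d\theta_1\wedge\dots\wedge d\theta_k .$$
*Surgery* removes the core $\{u=0\}$, passes to the coordinates

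$$\big(\theta_1,\dots,\theta_{k-1},\ |u|e^{i\theta_k},\ u/|u|\big)\in\mathbb T^{k-1}\times B^2\times S^{q-1},\tag{4}$$

and fills in the new core $\mathbb T^{k-1}\times\{0\}\times S^{q-1}$. The new core has codimension two.

**Lemma 3.** *Surgery on finitely many disjoint tubes turns $M$ into the standard sphere $S^N$.*

*Proof.* By the Lickorish–Wallace theorem [13], integer surgery on some link turns $M_3$ into $S^3$. Move the link off the balls over which the flow was modified, and make it nowhere tangent to the flow.

Consider an arc of the link that is a graph over $y_1$ in a flow box. Its projection to the $(y_2,y_3)$-plane can be replaced by any immersed arc in the box with the same ends, and this is an isotopy of the link. We call this *adding curls*. Each curl changes the framing given by the flow by $\pm1$, so we can make that framing equal to the surgery framing.

Each component lies in an annulus transverse to the flow, on which we choose coordinates with $\omega_3=du_2\wedge d\theta$. Let $u_1$ be the flow time from the annulus. Multiplying by $\mathbb T^m$ and rescaling gives a tube, with the angle along the knot taken as $\theta_k$. Surgery on these tubes yields $S^3\times\mathbb T^m$.

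Next choose distinct points $b_1,\dots,b_m$ in an unused flow box of $M_3$. The tori $\{b_j\}\times\mathbb T^j\times\{0\}$ have disjoint tubes, with $\theta=2\pi(c_1,\dots,c_j)$ and $u$ given by the remaining coordinates. Surgery on $\{\mathrm{pt}\}\times S^1\subset S^d\times S^1$ with the product framing gives
$$(B^d\times S^1)\cup(S^{d-1}\times B^2)=S^{d+1}.$$
Taking $j=m,m-1,\dots,1$ in turn, we obtain $S^4\times\mathbb T^{m-1}$, then $S^5\times\mathbb T^{m-2}$, and finally $S^N$. ∎

Number the tubes by $i\ge1$, with potentials $\alpha_i$, old cores $K_i$ and new cores $Z_i$. With $K=\bigcup K_i$ and $Z=\bigcup Z_i$, we have identified $S^N\setminus Z$ with $M\setminus K$.

We now embed $D$ in this sphere. We say *near the end* for "outside some compact subset of $D$". In each case the end will lie in an open set $U_0$, disjoint from the tubes, on which $\omega_0=d\alpha_0$.

**Case (a).** The bound on $x\cdot\nabla\log W$ prevents $W$ from rising from zero along an outgoing ray, so $D$ is star-shaped. Integration along rays gives $Q\ge c_0|x|/2-C$ on $D$. Thus $\rho$ is integrable and has all moments.

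Near the end, $r_0=(W^2e^{-Q})^{1/(2n)}$ decreases strictly to zero along rays. Hence $y=r_0x/|x|$ maps a neighborhood of the end diffeomorphically onto a punctured ball, and the rest of $D$ is a smooth star-shaped ball. By the disc theorem we may identify $D$ with $S^N\setminus\{p\}$ so that $y$ is the coordinate of a flow box $U_0$ at $p$. If necessary we reverse $y_1$ to match orientations. Put $\alpha_0=\sigma(y_2,\dots,y_N)$.

**Cases (b) and (c).** A *plate* is a compact smooth domain $\Sigma=\{e\ge0\}$ in a hypersurface of $M$, with the following structure. The hypersurface has a product neighborhood with normal coordinate $u$. It carries angle-valued functions $\vartheta_1,\dots,\vartheta_n$ that are local coordinates everywhere on it, and
$$\omega_0=d\alpha_0,\qquad\alpha_0=u\,d\vartheta_2\wedge\dots\wedge d\vartheta_n .$$
The flow is thus tangent to the plate. We claim that $\overline D\cong S^N\setminus\{u^2<e\}$ for some plate. In case (b), simply place a small copy of the given model in a flow box $U_0$.

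In case (c), Fox's theorem [14] says that $\overline D$ is diffeomorphic to $S^3$ minus the interiors of disjoint handlebodies. A handlebody is a regular neighborhood of a graph consisting of disjoint knots attached to one short arc. Move these graphs off the tubes. Make each short arc a flow segment, crossed by its knots in parallel segments in the $y_2$-direction of a flow box. Make the knots nowhere tangent to the flow.

Each knot has coordinates $(u_1,\theta,u_2)$ as in Lemma 3. They can be chosen to agree with the flow box coordinates near the short arc, up to a shift of $u_1$. Together they define $(\vartheta_1,\vartheta_2,u)$ on a regular neighborhood $U_0$ of the graphs, with $u=0$ on the graphs. A regular neighborhood of the graphs within $\{u=0\}$ is the required plate.

**A global potential.** For $i\ge0$, take cutoffs $\chi_i$ supported in $U_0$ and in the tubes. Let them equal 1 near the part of the sphere removed from $U_0$ and near the cores. We claim that there is a smooth form $\beta$, compactly supported in $D$, with

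$$d\beta=\omega_0-\sum_{i\ge0}d(\chi_i\alpha_i),\tag{5}$$

where the right side is extended by zero across $Z$.

Indeed, $\omega_0-\sum_{i\ge1}d(\chi_i\alpha_i)$ is closed on $S^N$, so it equals $d\beta_1$ for some $\beta_1$. If $\beta_1-\alpha_0=d\gamma$ on $U_0$, then $\beta=\beta_1-\chi_0\alpha_0-d(\chi_0\gamma)$ works. In cases (a) and (b) such a $\gamma$ exists because $U_0$ is a ball.

In case (c) it exists provided that $\oint\beta_1=0$ around each knot of the graphs. By Stokes' theorem, adding curls changes this integral by their signed area, which can be any real number. We make these integrals vanish before constructing the plate. This proves (5).

## 5 The inverse method on smooth bounded domains

We regard $Z$ as a subset of $D$. The first and third steps below apply in all three cases.

### Polynomial coordinates near $Z$

Complex line bundles over $\mathbb R^N\cup\{\infty\}$ are trivial for $N\ge3$. Hence the complex coordinate in (4) factors as $a_k\zeta_i$, where $a_k\neq0$ and $\zeta_i:\mathbb R^N\to\mathbb C$ is smooth and vanishes exactly on $Z_i$. We may take $\zeta_i=1$ for $|x|\ge R/2$, with $R$ large.

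Approximate $\zeta_i$ with its derivatives by a polynomial on $|x|\le2R$, and add a high power of $|x|^2/R^2$. The result has no new real zeros and is asymptotic to that power at infinity. On the tube, also approximate $a_k$, the functions $e^{i\theta_j}$ for $j<k$, and $u/|u|$ by polynomials.

Tubular coordinates are stable under small perturbations. After a small change of the embedding of $D$, the coordinates (4) near $Z_i$ are therefore
$$(\arg a_1,\dots,\arg a_{k-1},\ a_k\zeta_i,\ F/|F|),$$
with $a_j$, $\zeta_i$ and $F=(F_1,\dots,F_q)$ polynomial.

Let $\ell$ be a large integer, to be fixed below, and put
$$h_0=W,\qquad h_i=|\zeta_i|^2\ \ (i\ge1),\qquad h=\prod_{i\ge0}h_i,\qquad H_i=(h/h_i)^\ell .$$
Close to $Z_i$, modify the map to $M$ along rays by setting
$$u=g^{1/(q-1)}F,\qquad g=e^{-Q}H_i\,|\zeta_i|^{2q}\prod_{j\le k}|a_j|^2 .$$
If $r$ is the old radius, the new radius $r'$ is $r^{2q/(q-1)}$ times a smooth positive function. For small $r$ it is increasing in $r$ and less than $r$. With a decreasing cutoff $\chi(r)$, the interpolation

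$$\chi r'+(1-\chi)r\tag{6}$$

is strictly increasing, so the modified map is still a diffeomorphism.

Since $|a|^2d\arg a=\operatorname{Im}(\bar a\,da)$, identity (3) shows that near $Z_i$ the form $\alpha_i$ pulls back to

$$A_i=e^{-Q}H_iS_i,\qquad S_i\ \text{a polynomial form}.\tag{7}$$

### Polynomial coordinates near $\partial D$

In cases (b) and (c), extend the embedding slightly beyond $\partial D$. Perturb it so that near $\partial D$ we have $\vartheta_j=\arg a_j$, for new nonvanishing complex polynomials $a_j$. The polynomial field $U$ with $*U=\bigwedge_j\operatorname{Im}(\bar a_j\,da_j)$ is a nonzero multiple of $\partial_u$ there. By reversing $\vartheta_1$ beforehand on some components, we make the multiple positive.

Put $F=U\cdot\nabla W$. Before the perturbation, $W$ is a positive multiple of $u^2-e$. So on $\partial D$ the function $F$ has the sign of $u$, and $\partial_uF>0$ along the edge $u=0$. After the perturbation, $\{F=0\}$ is still a graph over the hypersurface near this edge. A further small displacement along the $u$-lines makes $F$ a positive multiple of $u$ near $\partial D$. Each $u$-line then meets the complement of $D$ in an interval about $u=0$, in the point $u=0$, or not at all.

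Now replace $u$ near $\partial D$ by
$$\psi=gF,\qquad g=e^{-Q}H_0W^2\prod_{j\ge2}|a_j|^2 .$$
Close to $\partial D$,
$$U\cdot\nabla\psi=g\,\big(U\cdot\nabla F+2F^2/W+O(|F|)\big)\ge \text{const}\cdot W^2 .$$
Indeed, the first term in the bracket is bounded below by a positive constant where $F$ is small, and the second dominates elsewhere.

Also $\psi$ has the sign of $u$, and $|\psi|\le|u|$. For a decreasing cutoff $\chi(W)$, the function $\chi\psi+(1-\chi)u$ is therefore strictly increasing along $u$-lines in $D$. It tends to zero at both ends of each missing interval, so the new map closes up the hole onto a compact set $\Sigma'\subset\{u=0\}$. Near $\partial D$, the form $\alpha_0$ pulls back to (7) with $i=0$ and
$$S_0=W^2F\bigwedge_{j\ge2}\operatorname{Im}(\bar a_j\,da_j).$$

We have obtained a diffeomorphism
$$\pi:D\setminus Z\to M\setminus(K\cup\Sigma').$$
The formulas above bound the derivatives of $\pi^{-1}$ up to order three by a power of $1/h$. *The exponent is independent of $\ell$*, because $H_i$ is smooth and positive where it is used.

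All modifications along rays and $u$-lines took place where the right side of (5) vanishes. Consequently
$$A^*=\beta+\sum_{i\ge0}\pi^*(\chi_i\alpha_i)$$
is smooth on $D$ and satisfies $dA^*=\pi^*\omega_0$ off $Z$.

### The polynomial ansatz

The form $\beta$ is closed near $Z$ but may have nonzero periods there. We must approximate it while keeping its differential zero to high order on $Z$.

Regard $\zeta=\prod_i\zeta_i$ as a map to $\mathbb R^2$, with derivative matrix $\zeta'$, and set
$$J=\det(\zeta'\zeta'^T)+|\zeta|^2>0,\qquad Y=J^{-1}\zeta'^T\operatorname{adj}(\zeta'\zeta'^T)\,\zeta,\qquad \Pi=\prod_{j=1}^\ell\Big(1-\frac1j\,\iota_Yd\Big).$$

**Lemma 4.** *For any smooth $(N-2)$-form $\gamma$, the form $d\Pi\gamma$ vanishes to order $\ell-1$ on $Z$. On any open set where $\gamma$ is closed, $\Pi\gamma=\gamma$.*

*Proof.* The second assertion is immediate. Near $Z$, let $I$ be the ideal of forms generated by the two components of $\zeta$ and their differentials. The Lie derivative $\mathcal L_Y$ maps every form into $I$, and $\mathcal L_Y\zeta=(1-|\zeta|^2/J)\zeta$. Hence $(\mathcal L_Y-j)I^j\subset I^{j+1}$.

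Every $(N-1)$-form lies in $I$, because $\dim Z=N-2$. Therefore
$$d\Pi\gamma=\prod_j(1-\mathcal L_Y/j)\,d\gamma\in I^{\ell+1}.$$
A nonzero product of generators contains at most two differentials, which gives the stated order. ∎

Write $\beta=e^{-Q}(JW)^{2\ell}b$, with $b$ smooth and compactly supported in $D$. The form $A^*-\Pi\beta-\sum_{j\ge0} A_j$ equals $-\sum_{j\ne i}A_j$ near $Z_i$, and $-\sum_{j\ge1}A_j$ near the end. It is therefore $e^{-Q}h^\ell B$ with $B$ smooth on $D$. Near the end $B=-\sum_{j\ge1}S_j/h_j^\ell$, so $B$ extends smoothly to $\mathbb R^N$ with polynomially bounded derivatives.

For polynomial forms $B',b'$ and a polynomial $\lambda$, define

$$\mathcal A=\lambda A_0+\sum_{i\ge1}A_i+e^{-Q}h^\ell B'+\Pi\big(e^{-Q}(JW)^{2\ell}b'\big).\tag{8}$$

Each factor of $\Pi$ removes at most two powers of $J$ and one power of $W$. Thus every term of (8) is $W^2e^{-Q}$ times a polynomial form, and $\mathcal A$ has the form required in (1). Moreover

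$$\mathcal A-A^*=(\lambda-1)A_0+\Delta,\qquad \Delta=e^{-Q}W^\ell\,\mathcal O(B'-B,\,b'-b),\tag{9}$$

where $\mathcal O$ is a linear differential operator with polynomial coefficients, fixed once $\ell$ is fixed. By Lemma 4, $d\Delta$ vanishes to order $\ell-1$ on $Z$. So does $d((\lambda-1)A_0)$, because $A_0$ contains the factor $H_0$.

### Approximation in cases (b) and (c)

Take $\lambda=1$. By (9), $d\Delta$ also vanishes to order $\ell-1$ on $\partial D$. Fix $\ell$ so large that this vanishing outweighs the powers of $1/h$ lost in pushing forward by $\pi$ and differentiating twice. Then $\pi_*d\Delta$ and its first two derivatives tend to zero at $K\cup\Sigma'$. That set lies locally in a hypersurface, so the extension by zero is $C^2$ and closed.

By Taylor's theorem, its $C^2$ norm is bounded by a constant times the $C^r(\overline D)$ norm of $(B'-B,b'-b)$, for some $r=r(\ell)$. Weierstrass approximation makes this as small as we wish. Hence $\omega=\pi_*d\mathcal A$ extends to a form satisfying (2), with $p$ any point off the section.

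## 6 Unbounded domains and corners

In case (a), put $g=e^{-Q}H_0W^2$. Near the end $x\cdot\nabla\log H_0$ is bounded, so $g^{1/n}|x|$ decreases strictly along rays. It is also $o(r_0)$. Using (6), we change the map so that $y=g^{1/n}x$ near the end. By (3), $\alpha_0$ pulls back to (7) with
$$S_0=W^2\sigma(x_2,\dots,x_N).$$
We obtain $\pi$, $A^*$, (8) and (9) as before, now with $\Sigma'=\{p\}$. The new difficulty is that polynomial errors grow at infinity. The multiplier $\lambda$ will dominate them.

Put $\kappa=c_0/4$ and $\langle x\rangle=1+|x|$. Let $\mathcal E(x)$ be the sum of the absolute values of the derivatives of $B'-B$ and $b'-b$ up to a large order $r=r(\ell)$. For every $\varepsilon\in(0,1)$ we can arrange that

$$\mathcal E(x)\le\varepsilon e^{\kappa|x|/2}\quad\text{on }\mathbb R^N.\tag{10}$$

This is classical weighted approximation. To prove it, note that the completion of $C_c^\infty$ in the weighted $C^r$ norm contains $B$, $b$ and all polynomials. A continuous functional on it is a sum of derivatives of exponentially decaying measures, so its Fourier transform is analytic in a strip. If the functional annihilates polynomials, the transform has zero Taylor series, and the functional vanishes. The Hahn–Banach theorem gives (10).

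Set
$$\lambda=1+\sqrt\varepsilon\,T_\nu,\qquad T_\nu(x)=\sum_{j\le\nu}\frac{(\kappa|x|)^{2j}}{(2j)!}.$$
Uniformly in $\varepsilon$ and $\nu$,

$$0\le\lambda-1\le\sqrt\varepsilon\, e^{\kappa|x|},\qquad|\partial^j\lambda|\le C_j\langle x\rangle^j(\lambda-1)\ \ (j\ge1),\qquad x\cdot\nabla\log\lambda\le2\kappa|x|.\tag{11}$$

The second bound holds because the derivative of $T_\nu$ with respect to $|x|^2$ is dominated coefficientwise by $\kappa^2T_\nu$. The third holds because each odd term of the exponential series is at most the sum of its two neighbors. In particular, $\lambda\to1$ smoothly on compact sets as $\varepsilon\to0$.

For any fixed exponent $k_0$ we can choose $\nu$ so that

$$\langle x\rangle^{k_0}\,\mathcal E/\lambda\le C\sqrt\varepsilon\quad\text{on }\mathbb R^N,\tag{12}$$

with $C$ independent of $\varepsilon$. Indeed, $\mathcal E$ grows polynomially, so for some $\nu_0$ we have $\langle x\rangle^{k_0}\mathcal E\le\varepsilon T_{\nu_0}$ outside a ball. Take $\nu\ge\nu_0$ so large that $T_\nu\ge\frac12\cosh\kappa|x|$ inside that ball, and use (10) there.

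Put $s=(\lambda g)^{1/n}$. By (11) and hypothesis (a), there is a neighborhood $\mathcal U$ of the end, independent of $\varepsilon$, on which $A^*=A_0$ and
$$1+x\cdot\nabla\log s\le-1 .$$
Also $s|x|\to0$ at the end. Redefine $\pi$ on $\mathcal U$ by $y=sx$, and interpolate $\lambda$ to 1 across a fixed compact shell. For small $\varepsilon$ this is again a diffeomorphism with the same image.

On the compact set $D\setminus\mathcal U$, the argument that ended section 5 shows that $\pi_*d\mathcal A-\omega_0\to0$ in $C^2$. On $\mathcal U$, identity (3) gives $\lambda A_0=\pi^*\alpha_0$ exactly, so the only error there is $\Delta$.

To estimate it, call a function on $\mathcal U$ *tame* if it and its first three derivatives are bounded by $CW^{-k_1}\langle x\rangle^{k_2}$. Here $k_1$ must be independent of $\ell$, and all constants independent of $\varepsilon$. The logarithmic derivatives of $s$, $\lambda$, $H_0$ and $W$ are tame, and so is $1/H_0$. The matrix in parentheses in
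$$\frac{\partial x}{\partial y}=\frac1s\Big(I-\frac{x\otimes\nabla\log s}{1+x\cdot\nabla\log s}\Big)$$
is therefore tame as well.

By (9), $\Delta$ is the $(n-1)$-form
$$\Delta=s^n\,\frac{W^{\ell-2}}{\lambda H_0}\,\mathcal O(B'-B,b'-b).$$
Expressing one $dx$ through $dy$, or taking one $y$-derivative, costs a factor $s^{-1}$ times a tame function. Since $s=|y|/|x|$, we get for $j=0,1,2$
$$|\partial_y^j\,\pi_*d\Delta|\le C\,|y|^{-j}\,W^{\ell-k_1}\langle x\rangle^{k_2}\,\mathcal E/\lambda ,$$
with $k_1$ still independent of $\ell$. Furthermore $\big|\log|y|\big|\le CW^{-1}\langle x\rangle^{k_3}$ for some $k_3$.

Choose $\ell\ge k_1+2$, and large enough for the estimate near $Z$. This fixes $r$, $k_2$ and $k_3$. Applying (12) with $k_0$ sufficiently large gives
$$|\partial_y^j\,\pi_*d\Delta|\le C\sqrt\varepsilon\,|y|^{-j}(\log|y|)^{-2}.$$
Thus in case (a) too, $\omega=\pi_*d\mathcal A$ extends to a form satisfying (2) with an arbitrarily small constant.

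## 7 Exact statistics and chaotic quantization

*Proof of the theorem.* In each case we have a polynomial field $v$ of the form (1) with $\rho\,{*v}=\pi^*\omega$, where $\omega$ satisfies Lemma 2. So $\pi_*v$ is a nonzero multiple of $X$. Since $D\setminus Z$ is connected, we may assume the multiple is positive, changing the sign of $\xi$ if necessary.

Almost every orbit of $X$ avoids $K\cup\Sigma'$. For $K$ and for the point $p$, this holds because their dimension is less than $n$. For a plate, $X=X_0$ is tangent to $\{u=0\}$ at each point of $\Sigma'$. These points are therefore critical for the projection of that hypersurface along orbits to the section, and Sard's theorem applies.

Let $\tau>0$ be the time that $v$ takes to go once around, from the section back to itself. It is finite almost everywhere. Since $\iota_v(\rho\,d^Nx)=\pi^*\omega$, the measure $\rho\,d^Nx$ is proportional to the product of $\mu$ and time along trajectories. Hence $\bar\tau=\int\tau\,d\mu<\infty$.

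By the ergodic theorem, the sums of $\tau$ along almost every orbit of $f$ diverge in both directions. Almost every trajectory of $v$ is therefore complete and stays in $D$. The flow is isomorphic to the special flow over $(f,\mu)$ with roof $\tau$, and it is ergodic by Lemma 1. Abramov's formula [15] gives its entropy as $h_\mu(f)/\bar\tau>0$.

The polynomial matrix $Dv$ is integrable against $\rho$, so Oseledets' theorem applies in the Euclidean metric. The exponent along $v$ is zero by recurrence. Now follow the returns to a compact positive-measure subset of the section that avoids $K\cup\Sigma'$. At those times, the derivative of the flow modulo $v$ equals the derivative of an iterate of $f$, up to bounded changes of basis. The remaining exponents are thus those of $f$ divided by $\bar\tau$. ∎

With $\rho$ normalized, it follows that for almost every initial condition in $D$,
$$\lim_{T\to\infty}\frac1T\int_0^TO(x(t))\,dt=\int_DO\,\rho\,d^Nx$$
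for all polynomials $O$ and all bounded continuous $O$. In particular, the Hopf functional $\langle e^{i j\cdot x}\rangle$ of a typical trajectory is the Fourier transform of $\rho$. For these systems there is no need to project to lower dimension or to find a restricted support numerically.

The theorem also realizes the deterministic chaotic quantization suggested in [1]. Consider a scalar field on a finite lattice with $N\ge3$ sites and action
$$Q=\sum_{\langle ij\rangle}(\phi_i-\phi_j)^2+\sum_i\big(g_2\phi_i^2+g_4\phi_i^4\big),\qquad g_4>0 .$$
Its leading form is positive definite, so case (a) applies for either sign of $g_2$. There is therefore a noiseless polynomial evolution
$$*v=d\xi-dQ\wedge\xi,$$
in the field variables alone, whose time averages equal all the Euclidean correlation functions. Integration by parts shows that these averages obey the Schwinger–Dyson equations $\langle\partial_iO\rangle=\langle O\,\partial_iQ\rangle$.

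## 8 Conclusions

For the densities in the theorem, the inverse method yields chaotic polynomial systems whose equal time statistics are proved to be the prescribed ones, on the whole prescribed domain.

The result is an existence theorem. It gives no bound on the degree of $\xi$, the lattice dynamics it produces need not be local, and it does not decide whether the particular two-forms simulated in [1, 2] are ergodic. We have not proved mixing or a rate of convergence for time averages. Domains of arbitrary topology are covered only for $N=3$. For applications, the most useful next step would be an ergodic two-form of low degree with nearest neighbor couplings.
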